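\documentclass[12pt, leqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\QQ}{\mathfrak{Q}}
\renewcommand{\P}{\mathfrak{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Unit sum numbers of rings of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unit sum number of a ring is the least $k$ such that every element is a sum of exactly $k$ units. Jarden and Narkiewicz showed in 2007 that no such $k$ exists for the ring of integers of a number field, whereas $k = 2$ for the ring of all algebraic integers. We determine which values occur for the fields in between.

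We prove that every number field has, for each $k \geq 2$, an algebraic extension whose ring of integers has unit sum number exactly $k$. It also has a finite extension whose ring of integers is not generated by its units.
\end{abstract}

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: Primary 11R27; Secondary 11R04, 16U60.}
\footnote{\emph{Key words and phrases}: unit sum number, sums of units, infinite algebraic extension, power reciprocity}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\section{Introduction}\label{introduction}

Goldsmith, Pabst and Scott \cite{GPS} attached to every ring $R$ its \emph{unit sum number} $u(R)$. This is the least positive integer $k$ such that every element of $R$ is a sum of exactly $k$ units. If there is no such $k$, one puts $u(R) := \omega$ when $R$ is generated by its units, and $u(R) := \infty$ otherwise. A non-zero ring never has $u(R) = 1$. Herwig and Ziegler \cite{HZ} showed that any prescribed number of summands can be needed: for each $k \geq 2$, they constructed a factorial domain in which at most $k$ units suffice for every element, while at most $k-1$ do not. Their construction adjoins transcendental elements. Among the subrings of $\Q$, some have a finite unit sum number greater than $2$ \cite{GMW}.

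Much of the work on unit sum numbers concerns the ring of integers $\O_L$ of an algebraic extension $L$ of $\Q$; see the survey \cite{BFT}. If $L$ is a number field then $u(\O_L) \in \{\omega, \infty\}$. This was conjectured by Ashrafi and V\'amos \cite{AV} and proved by Jarden and Narkiewicz \cite{JN}, and both values occur already for quadratic fields \cite{AV, Belcher}. Answering a question from \cite{JN}, Frei \cite{FreiNF} proved that every number field has a finite extension $L$ with $u(\O_L) = \omega$. In infinite degree there is a further possibility, as the ring of all algebraic integers has unit sum number $2$. To our knowledge, no field $L$ with $2 < u(\O_L) < \omega$ has been exhibited. These results leave the following problem open.

\begin{problem}\label{problem}
Let $K$ be a number field. Which values does $u(\O_L)$ take as $L$ runs through the algebraic extensions of $K$?
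\end{problem}

We have not seen Problem \ref{problem} in print in this form. For $K = \Q$ it is the arithmetic version of the question settled by Herwig and Ziegler, and for general $K$ it asks for the analogue of Frei's theorem for each value other than $\omega$. It is easy to make a given algebraic integer a sum of units by enlarging the field. The difficulty is that this also raises the unit rank. One has to show that the many new units, which cannot be written down, never give a short representation of some other, fixed element.

All fields of algebraic numbers are taken inside a fixed algebraic closure $\overline{\Q}$. By a prime of a number field $F$ we mean a non-zero prime ideal $\p$ of $\O_F$, and $v_\p$ is the corresponding normalized valuation. We write $R^\times$ for the unit group of a ring $R$, $N_{E|F}$ for the norm of an extension $E | F$, and $\mu_m$ for the group of $m$-th roots of unity.

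\begin{theorem}\label{main}
Let $K$ be a number field.
\begin{enumerate}[(a)]
\item For every integer $k \geq 2$, there is an algebraic extension $L | K$ such that every element of $\O_L$ is a sum of exactly $k$ units, and some element of $\O_L$ is not a sum of fewer than $k$ units. In particular, $u(\O_L) = k$.
\item There is a finite extension $L | K$ with $u(\O_L) = \infty$.
\end{enumerate}
\end{theorem}

Together with Frei's theorem, this solves Problem \ref{problem}: over every number field, all of the values $2, 3, 4, \ldots, \omega, \infty$ occur.

To prove part (a), we control all units at once through their residues at $k$ primes above a large prime number $p$. There are two stages.
\begin{enumerate}[(I.)]
\item We construct a finite extension $F | K$ and a surjective homomorphism $\O_F \to \F_p^k$ such that the image $H$ of $\O_F^\times$ spans $\F_p^k$, but lies on a number of lines that is bounded independently of $p$. Here the units are confined by the power reciprocity law.
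\item We make the integers sums of $k$ units, one at a time, by finite extensions that do not enlarge $H$. Here the ramification above $p$ is chosen so that each unit has the same residues as its norm.
\end{enumerate}
For large $p$, some vector of $\F_p^k$ is not a sum of fewer than $k$ elements of $H$, and this obstruction survives in the union of all the fields. Both stages are carried out in Section \ref{auxiliary}, and the theorem is deduced in Section \ref{proof}.

The first stage is built from quadratic extensions $x + 1/x = s$. Extensions of this type, with control of their ramification, were used by Frei \cite{FreiFF, FreiNF} to produce rings that are generated by units. We also allow $s$ to have a pole, which has the opposite effect. That reciprocity laws restrict the residues of units is a familiar phenomenon, for example from \cite{BMS}. The second stage follows the iterative pattern of \cite{HZ}. Its single step refines the classical interpolation argument, going back to Skolem, which makes a polynomial take a unit value at an algebraic integer (see \cite{CR}).

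\section{Auxiliary results}\label{auxiliary}

Throughout this section, $p \geq 5$ is a prime number and $m := p - 1$. A \emph{marking of length $r$} of a field $F \subseteq \overline{\Q}$ is a surjective ring homomorphism
$$\rho = (\rho_1, \ldots, \rho_r) : \O_F \to \F_p^r\text.$$
If $F$ is a number field then, by the Chinese remainder theorem, a marking is the same as a list of $r$ distinct primes $\p_i = \ker \rho_i$ with residue field $\F_p$. We apply $\rho_i$ to polynomials coefficientwise. A \emph{conservative extension} of $(F, \rho)$ is an algebraic extension $E | F$ with a marking $\sigma$ that extends $\rho$ and satisfies
$$\sigma(\O_E^\times) = \rho(\O_F^\times)\text.$$
Our first lemma shows how ramification can be used to control units that are not known explicitly.

\begin{lemma}\label{norm}
Let $E | F$ be an extension of number fields, $\p$ a prime of $F$ with residue field $\F_p$, and $\p\O_E = \P_1^{e_1} \cdots \P_g^{e_g}$ its factorization. Denote by $N_j$ the norm from $\O_E/\P_j$ to $\F_p$. Then, for all $\alpha \in \O_E$,
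$$N_{E|F}(\alpha) \bmod \p = \prod_{j=1}^g N_j(\alpha \bmod \P_j)^{e_j}\text.$$
In particular, if $\p\O_E = \P\A^m$ with distinct primes $\P$, $\A$, and $\P$ has residue field $\F_p$, then $\eps \equiv N_{E|F}(\eps) \pmod \P$ for all $\eps \in \O_E^\times$.
\end{lemma}

\begin{proof}
The left-hand side is the determinant of multiplication by $\alpha$ on the $\F_p$-vector space $\O_E/\p\O_E$. As an $\O_E$-module, this space has a composition series in which $\O_E/\P_j$ occurs $e_j$ times. The formula follows. In the special case, the factor belonging to $\A$ is the $(p-1)$-th power of an element of $\F_p^\times$, so it equals $1$.
\end{proof}

Next we record the local behaviour of our quadratic extensions. Part (b) is the counterpart of the ramification statement in \cite[Lemma 3]{FreiFF}.

\begin{lemma}\label{quadratic}
Let $F$ be a number field, $s \in F$, and $E := F(x)$, where $x^2 - sx + 1 = 0$. Let $\p$ be a prime of $F$.
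\begin{enumerate}[(a)]
\item If $v_\p(s) \geq 0$ then $v_\P(x) = 0$ for all primes $\P$ of $E$ above $\p$.
\item If $v_\p(s - 2\delta) = 1$ for some $\delta \in \{1, -1\}$ then $[E : F] = 2$, $\p\O_E = \P^2$, and $v_\P(x - \delta) > 0$.
\item If $v_\p(s) = -1$ and $[E : F] = 2$ then $\p\O_E = \P\P'$, with $v_\P(x) = 1$ and $v_{\P'}(x) = -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \emph{(a)}, both roots $x$ and $1/x$ are integral at $\p$. For \emph{(b)}, we use the identity
\begin{equation}\label{square}
(x - \delta)^2 = (s - 2\delta)x\text.
\end{equation}
It shows that $x - \delta$ is a root of $X^2 - (s - 2\delta)(X + \delta)$, which is an Eisenstein polynomial at $\p$. In \emph{(c)}, the Newton polygon shows that $X^2 - sX + 1$ has two roots in the completion $F_\p$, of valuations $1$ and $-1$.
\end{proof}

We need the following form of the power reciprocity law. Let $E$ be a number field containing $\mu_m$. For $\eps \in \O_E^\times$ and a prime $\P \nmid m$ of $E$ whose residue field has $q$ elements, let $(\eps / \P) \in \mu_m$ be the root of unity that is congruent to $\eps^{(q-1)/m}$ modulo $\P$. Suppose that, for every prime $\QQ \mid m$, the element $x \in E^\times$ is the $m$-th power of a local unit of the completion $E_\QQ$. Then
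\begin{equation}\label{reciprocity}
\prod_{\P \nmid m} \left(\frac{\eps}{\P}\right)^{v_\P(x)} = 1 \qquad \text{for all } \eps \in \O_E^\times\text.
\end{equation}
This is \cite[Theorem VI.8.3]{Neukirch}, applied to $\eps$ and $x$. Indeed, the symbol $(x/\eps)$ is an empty product, the Hilbert symbols at the primes dividing $m$ are trivial by the assumption on $x$, and $E$ has no real places because $m \geq 4$.

The next proposition is the core of stage (I.). It splits a marked prime into two primes that no unit can tell apart.

\begin{proposition}\label{splitting}
Let $F$ be a number field containing $\mu_m$, with a marking $\rho$ of length $r \geq 1$. Then there is a quadratic extension $E | F$ with a marking $\sigma$ of length $r + 1$, which restricts to $(\rho_1, \ldots, \rho_r, \rho_r)$ on $\O_F$, such that all $\eps \in \O_E^\times$ satisfy
$$\sigma_{r+1}(\eps) = \sigma_r(\eps) \qquad\text{and}\qquad \sigma_i(\eps)^2 = \rho_i(N_{E|F}(\eps)) \quad\text{for } 1 \leq i \leq r\text.$$
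\end{proposition}

\begin{proof}
Let $\p_0 \nmid pm$ be an auxiliary prime of $F$. By the approximation theorem for Dedekind domains, there is an $s \in F$ with
\begin{align*}
v_{\p_i}(s - 2) &= 1 &&\text{for } 0 \leq i < r\text,\\
v_{\p_r}(s - 2) &= -1\text,\\
v_\q(s - 2) &> 4 v_\q(m) &&\text{for all primes } \q \mid m\text,\\
v_\q(s - 2) &\geq 0 &&\text{for all other primes } \q\text.
\end{align*}
Let $E = F(x)$ be as in Lemma \ref{quadratic}. The condition at $\p_0$ gives $[E : F] = 2$. By the same lemma, $\p_i\O_E = \P_i^2$ for $1 \leq i < r$, and
$$\p_r\O_E = \P_r\P_{r+1}\text, \qquad x\O_E = \P_r\P_{r+1}^{-1}\text.$$
The primes $\P_1, \ldots, \P_{r+1}$ are distinct and have residue field $\F_p$. They define the marking $\sigma$.

If $\QQ \mid m$ is a prime of $E$ then $v_\QQ(x) = 0$, and \eqref{square} gives $v_\QQ(x - 1) > 2v_\QQ(m)$. By Hensel's lemma, applied to $X^m - x$ at $X = 1$, the element $x$ is the $m$-th power of a local unit of $E_\QQ$. Let $\eps \in \O_E^\times$. By \eqref{reciprocity}, the symbols $(\eps/\P_r)$ and $(\eps/\P_{r+1})$ are equal to the same root of unity $\zeta \in \mu_m \subseteq \O_F$. Since $(p-1)/m = 1$, we have $\eps \equiv \zeta$ modulo both primes. Hence
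$$\sigma_r(\eps) = \rho_r(\zeta) = \sigma_{r+1}(\eps)\text.$$
Now Lemma \ref{norm} gives $\rho_r(N_{E|F}(\eps)) = \sigma_r(\eps)\sigma_{r+1}(\eps) = \sigma_r(\eps)^2$, and also $\rho_i(N_{E|F}(\eps)) = \sigma_i(\eps)^2$ for $1 \leq i < r$.
\end{proof}

Repeating this step, and then adjoining a few units, we complete stage (I.).

\begin{corollary}\label{start}
Let $k \geq 2$, put $e := 4^{k-1}$, and let $K$ be a number field in which $p$ splits completely. Then there is a finite extension $F | K$ with a marking $\rho$ of length $k$, such that $H := \rho(\O_F^\times)$ has the following properties:
\begin{enumerate}[(i)]
\item $(c, \ldots, c) \in H$ for all $c \in \F_p^\times$,
\item $H$ spans the vector space $\F_p^k$,
\item $h_1^e = \cdots = h_k^e$ for all $(h_1, \ldots, h_k) \in H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Say that a marking $\rho$ has level $l$ if, for every unit $\eps$, the value $\rho_i(\eps)^l$ is independent of $i$. As $p \equiv 1 \pmod m$, the prime $p$ splits completely in $\Q(\mu_m)$, and hence in $K(\mu_m)$. So $K(\mu_m)$ has a marking of length $1$, which trivially has level $1$. Proposition \ref{splitting} turns a marking of length $r$ and level $l$ into one of length $r+1$ and level $2l$. After $k - 1$ applications, we have a marking of length $k$ and level $2^{k-1}$.

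We make one more quadratic extension for each $j \in \{2, \ldots, k\}$. Let $(F, \rho)$ be the marked field constructed so far. Choose $s \in \O_F$ with
$$v_{\p_j}(s + 2) = 1 \qquad\text{and}\qquad v_{\p_i}(s - 2) = 1 \quad\text{for } i \neq j\text,$$
and let $E = F(x)$ be as in Lemma \ref{quadratic}. All $\p_i$ ramify in $E$, so $\rho$ extends to a marking $\sigma$ of $E$. By Lemma \ref{norm}, $\sigma(\eps)^2 = \rho(N_{E|F}(\eps))$ for all $\eps \in \O_E^\times$, so the level is again doubled. Moreover, $x$ is a unit, and $\sigma(x)$ is the vector $w_j$ with entry $-1$ in position $j$ and entries $1$ elsewhere.

The final marking has level $4^{k-1}$, which is \emph{(iii)}. All of its components restrict to the same map on the integers of $K(\mu_m)$, and this map sends $\mu_m$ onto $\F_p^\times$. This gives \emph{(i)}. Finally, $H$ contains the basis $(1, \ldots, 1), w_2, \ldots, w_k$ of $\F_p^k$.
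\end{proof}

For large $p$, these three properties determine how many summands from $H$ are needed.

\begin{lemma}\label{counting}
Let $k \geq 2$ and $e \geq 1$, and let $H$ be a subgroup of $(\F_p^\times)^k$ with the properties (i), (ii), (iii) of Corollary \ref{start}. Then every element of $\F_p^k$ is a sum of exactly $k$ elements of $H$. If $p > e^{(k-1)^2}$ then some element of $\F_p^k$ is not a sum of fewer than $k$ elements of $H$.
\end{lemma}

\begin{proof}
By \emph{(i)} and \emph{(ii)}, $H$ contains a basis of $\F_p^k$ and all non-zero multiples of its members. So every non-zero vector is a sum of at least $1$ and at most $k$ elements of $H$, while $0 = h + (-h)$ for any $h \in H$. The identity $h = 2h + (-h)$ allows us to raise the number of summands to exactly $k$.

By \emph{(iii)}, each element of $H$ is a multiple of a vector $(1, z_2, \ldots, z_k)$ with $z_i^e = 1$, and there are at most $e^{k-1}$ such vectors. A sum of fewer than $k$ elements of $H$ is a linear combination of $k - 1$ of them, repetitions being allowed. Hence there are at most $e^{(k-1)^2}p^{k-1} < p^k$ such sums.
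\end{proof}

We turn to stage (II.). We use Dirichlet's theorem for polynomials over a finite field $\kappa$ in the following form \cite[Theorem 4.8]{Rosen}: if $f, g \in \kappa[X]$ are coprime and $f$ is not constant then, for every sufficiently large $d$, there is a monic irreducible polynomial of degree $d$ that is congruent to $g$ modulo $f$.

\begin{proposition}\label{unit_value}
Let $F$ be a number field with a marking $\rho$ of length $r$, and let $a \in \F_p^r$. Let $f \in \O_F[X]$ be monic and not constant, and let $\eta \in \O_F[X]$ be invertible modulo $f$. Assume that, for each $1 \leq i \leq r$, there is some $\gamma_i \in \F_p[X]$ with
\begin{equation}\label{local_condition}
\rho_i(\eta) \equiv (X - a_i)\gamma_i^m \pmod{\rho_i(f)}\text.
\end{equation}
Then there are a finite conservative extension $(E, \sigma)$ of $(F, \rho)$ and an element $x \in \O_E$, such that $\sigma(x) = a$ and $f(x) \in \O_E^\times$.
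\end{proposition}

\begin{proof}
Fix a prime $\q \nmid p$ of $F$. Since $\eta$ is invertible modulo $f$, the reductions of $\eta$ and $f$ modulo $\q$ are coprime, and each $\gamma_i$ is coprime to $\rho_i(f)$. Let $d > \max\{\deg f, \deg \eta\}$ be large, and put $n := 1 + md$. By Dirichlet's theorem, there are monic irreducible polynomials
\begin{align*}
G_i &\in \F_p[X] &&\text{of degree } d\text{, with } G_i \equiv \gamma_i \pmod{\rho_i(f)} \quad (1 \leq i \leq r)\text,\\
G_0 &\in (\O_F/\q)[X] &&\text{of degree } n\text{, with } G_0 \equiv \eta \pmod{f}\text.
\end{align*}
By \eqref{local_condition}, $(X - a_i)G_i^m - \rho_i(\eta)$ is the product of $\rho_i(f)$ and a monic polynomial of degree $n - \deg f$. The same holds for $G_0 - \eta$ modulo $\q$. By the Chinese remainder theorem, there is thus a monic $Q \in \O_F[X]$ of degree $n - \deg f$ such that
$$P := \eta + fQ$$
satisfies $P \equiv G_0 \pmod \q$ and $\rho_i(P) = (X - a_i)G_i^m$ for all $i$.

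We now adjust $P$ modulo the $\p_i^2$. For each $i$, choose $\alpha_i \in \O_F$ and $\Gamma_i \in \O_F[X]$ with $\rho_i(\alpha_i) = a_i$ and $\rho_i(\Gamma_i) = G_i$. Choose also $\pi_i \in \q$ with $v_{\p_i}(\pi_i) = 1$ and $v_{\p_j}(\pi_i) \geq 2$ for $j \neq i$. Then
\begin{equation}\label{eisenstein}
P = (X - \alpha_i)\Gamma_i^m + \pi_i R_i\text,
\end{equation}
where $R_i \in F[X]$ has $\p_i$-integral coefficients. Replacing $Q$ by $Q + \pi_i$ preserves all properties of $Q$ and $P$ stated so far. It replaces $R_i$ by $R_i + f$, and it does not change $R_j$ modulo $\p_j$ for $j \neq i$. As $G_i$ does not divide $\rho_i(f)$, we may therefore assume that, for every $i$, the reduction of $R_i$ modulo $\p_i$ is not divisible by $G_i$.

The polynomial $P$ is monic of degree $n$, and it is irreducible over $F$ because it is irreducible modulo $\q$. Let $x$ be a root of $P$, and put $E := F(x)$. There are $U, V \in \O_F[X]$ with $U\eta + Vf = 1$. Since $\eta(x) = -f(x)Q(x)$, it follows that $f(x)$ is a unit of $\O_E$.

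It remains to factor $\p_i$ in $E$. The ring $\O_F[x] \cong \O_F[X]/(P)$ has the distinct maximal ideals $(\p_i, x - \alpha_i)$ and $(\p_i, \Gamma_i(x))$, with residue fields $\F_p$ and $\F_{p^d}$. Let $\P_i$ and $\A_i$, respectively, be primes of $E$ lying over them. The residue degree of $\A_i$ over $\p_i$ is at least $d$. Both $x - \alpha_i$ and $R_i(x)$ have valuation $0$ at $\A_i$, so \eqref{eisenstein} gives
$$v_{\A_i}(\pi_i) = m\, v_{\A_i}(\Gamma_i(x)) \geq m\text.$$
Thus the ramification index of $\A_i$ over $\p_i$ is at least $m$. Since $[E : F] = 1 + md$, the fundamental identity forces
$$\p_i\O_E = \P_i\A_i^m\text, \qquad \O_E/\P_i = \F_p\text.$$
The primes $\P_1, \ldots, \P_r$ define a marking $\sigma$ of $E$ that extends $\rho$ and satisfies $\sigma(x) = a$. By Lemma \ref{norm}, $\sigma(\eps) = \rho(N_{E|F}(\eps)) \in \rho(\O_F^\times)$ for all $\eps \in \O_E^\times$. Hence the extension is conservative.
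\end{proof}

To write $t$ as a sum of two units, one would apply Proposition \ref{unit_value} to $f = X(X - t)$. This requires units $\eta(0)$ and $\eta(t)$ that have prescribed residues and are congruent modulo $t$, and such units need not exist. A third summand gives us the room to create them.

\begin{proposition}\label{three_units}
Let $F$ be a number field with a marking $\rho$, and put $H := \rho(\O_F^\times)$. Let $t \in \O_F$, and assume that $\rho(t) = a + b + c$ with $a, b, c \in H$. Then $t$ is a sum of three units in the ring of integers of a finite conservative extension of $(F, \rho)$.
\end{proposition}

\begin{proof}
Put $g := -c/b \in H$, and choose units $\eps_a, \eps_b, \eps_g \in \O_F^\times$ with images $a$, $b$, $g$ under $\rho$. We apply Proposition \ref{unit_value} twice.

For each $i$, consider the following conditions on $Y_i \in \F_p[X]$:
$$Y_i \equiv 1 \pmod{X(X - \rho_i(t))}\text, \qquad Y_i(a_i) = g_i\text.$$
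They are compatible, because $a_i \neq 0$, and because $a_i = \rho_i(t)$ implies $b_i + c_i = 0$ and thus $g_i = 1$. As $g_i \neq 0$, Dirichlet's theorem provides monic irreducible solutions $Y_i$ of a common degree $d > 2$ with $d \equiv 1 \pmod m$. In particular, $d$ is odd. Since $\rho$ is surjective, there is a monic $Z \in \O_F[X]$ of degree $d - 2$ such that
$$Y := 1 + X(X - t)Z$$
satisfies $\rho_i(Y) = Y_i$ for all $i$. Put
$$f := XY\text, \qquad \eta := -\eps_a Y - \eps_g(1 - Y)\text.$$
Then $\eta \equiv -\eps_a \pmod X$ and $\eta \equiv -\eps_g \pmod Y$. The polynomials $X$ and $Y$ generate the unit ideal of $\O_F[X]$. So $\eta$ is invertible modulo $f$, and \eqref{local_condition} can be checked modulo $X$ and modulo $Y_i$ separately. Modulo $X$, we have $\rho_i(\eta) \equiv -a_i \equiv X - a_i$. In the field $\F_p[X]/(Y_i)$, the norms of $X - a_i$ and of $\rho_i(\eta)$ down to $\F_p$ are
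$$(-1)^d Y_i(a_i) = -g_i \qquad\text{and}\qquad (-g_i)^d = -g_i\text.$$
Hence $\rho_i(\eta)/(X - a_i)$ has norm $1$, and is therefore a $(p-1)$-th power. This proves \eqref{local_condition}.

We obtain a finite conservative extension $(E, \sigma)$ and an $x \in \O_E$ with $\sigma(x) = a$, such that $x$ and $y := Y(x)$ are units. With $t' := t - x$ and $w := -xZ(x)$, we have
$$\sigma(t') = b + c\text, \qquad y = 1 + wt'\text, \qquad \sigma(y) = g\text.$$

Now we work over $(E, \sigma)$, with $b$ in place of $a$, and with the polynomials
$$\tilde f := X(X - t')\text, \qquad \tilde\eta := -\eps_b(1 + wX)\text.$$
Since $\tilde\eta(X)\tilde\eta(t' - X) \equiv \eps_b^2 y \pmod{\tilde f}$, the polynomial $\tilde\eta$ is invertible modulo $\tilde f$. At the roots $0$ and $b_i + c_i$ of $\sigma_i(\tilde f)$, the polynomial $\sigma_i(\tilde\eta)$ takes the non-zero values $-b_i$ and $-b_ig_i = c_i$. These are also the values of $X - b_i$. So $X - b_i$ is a unit of $\F_p[X]/(\sigma_i(\tilde f))$, and in this ring the quotient $\lambda_i := \sigma_i(\tilde\eta)/(X - b_i)$ satisfies $(\lambda_i - 1)^2 = 0$, whether or not the two roots coincide. Hence $\lambda_i^p = 1$ and $\lambda_i = (\lambda_i^{-1})^m$, which is \eqref{local_condition}.

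Proposition \ref{unit_value} now gives a finite conservative extension of $(E, \sigma)$, and hence of $(F, \rho)$, containing an integer $x'$ for which $x'(x' - t')$ is a unit. Then
$$t = x + x' + (t' - x')$$
is a sum of three units.
\end{proof}

In the limit, we get a ring in which the marking is the only obstruction to representations by three or more units.

\begin{corollary}\label{local_global}
Let $F$ be a number field with a marking $\rho$, and put $H := \rho(\O_F^\times)$. Then $(F, \rho)$ has a conservative extension $(L, \sigma)$ with the following property: for all $t \in \O_L$ and all $j \geq 3$, the element $t$ is a sum of exactly $j$ units of $\O_L$ if and only if $\sigma(t)$ is a sum of exactly $j$ elements of $H$.
\end{corollary}

\begin{proof}
Let $(t_n, j_n)_{n \geq 1}$ be a sequence that runs infinitely often through each pair consisting of an algebraic integer and a rational integer $j \geq 3$. We construct a chain of finite conservative extensions $(F_n, \rho^{(n)})$, starting from $(F_0, \rho^{(0)}) := (F, \rho)$.

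Suppose that $t_n \in F_{n-1}$ and that $\rho^{(n-1)}(t_n)$ is a sum of $j_n$ elements of $H$. Lift $j_n - 3$ of the summands to units of $\O_F$, subtract these units from $t_n$, and apply Proposition \ref{three_units} over $F_{n-1}$ to the difference. This gives $(F_n, \rho^{(n)})$, and $t_n$ is a sum of $j_n$ units of $\O_{F_n}$. In all other cases, put $(F_n, \rho^{(n)}) := (F_{n-1}, \rho^{(n-1)})$.

Let $L$ be the union of the $F_n$, and $\sigma$ the common extension of the $\rho^{(n)}$. Every unit of $\O_L$ is a unit of some $\O_{F_n}$, so $\sigma(\O_L^\times) = H$. This also proves the ``only if'' part. The ``if'' part holds because, for $t \in \O_L$ and $j \geq 3$, there is an $n$ with $(t, j) = (t_n, j_n)$ and $t \in F_{n-1}$.
\end{proof}

\section{Proof of Theorem 2}\label{proof}

Let $K$ be a number field. Recall that infinitely many prime numbers split completely in $K$.

We begin with part (a). For $k = 2$, take $L := \overline{\Q}$. As is well known, every algebraic integer $t$ is the sum of the two roots of $X^2 - tX + 1$, which are units. The integer $2$ is neither zero nor a unit, so it is not a sum of fewer than two units.

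Now let $k \geq 3$, put $e := 4^{k-1}$, and choose a prime number
$$p > e^{(k-1)^2}$$
that splits completely in $K$. Corollary \ref{start} gives a finite extension $F | K$ with a marking $\rho : \O_F \to \F_p^k$ such that Lemma \ref{counting} applies to $H := \rho(\O_F^\times)$. Let $(L, \sigma)$ be the conservative extension of $(F, \rho)$ from Corollary \ref{local_global}.

Let $t \in \O_L$. By Lemma \ref{counting}, $\sigma(t)$ is a sum of exactly $k$ elements of $H$. As $k \geq 3$, Corollary \ref{local_global} shows that $t$ is a sum of exactly $k$ units of $\O_L$. On the other hand, Lemma \ref{counting} provides a vector in $\F_p^k$ that is not a sum of fewer than $k$ elements of $H$. Since $\rho$ is surjective, this vector is the image of some $t_0 \in \O_F$. All units of $\O_L$ are mapped into $H$, so $t_0$ is not a sum of fewer than $k$ units of $\O_L$. This proves (a).

For part (b), choose a prime number $p \geq 5$ that splits completely in $K$. As in the proof of Corollary \ref{start}, the field $K(\mu_{p-1})$ has a marking of length $1$. By Proposition \ref{splitting}, it has a quadratic extension $L$ with a surjective ring homomorphism $\sigma : \O_L \to \F_p^2$ that maps every unit into the diagonal. The diagonal is a proper subring of $\F_p^2$. Therefore the units generate a proper subring of $\O_L$, and $u(\O_L) = \infty$. \qed

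\end{document}
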